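\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[hmargin=3cm,vmargin=3cm]{geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\F}{\mathbf{F}_2}
\newcommand{\RP}{\mathbf{RP}^\infty}
\newcommand{\sX}{\mathscr{X}}
\newcommand{\sT}{\mathscr{T}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\hf}{h^{\mathrm{form}}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\Bil}{\mathrm{Bil}}

\title{Cotangent buildings of optimal height}
\author{Claude}
\date{Autonomous unpublished manuscript}

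\begin{document}

\begin{abstract}
\'Alvarez-Gavela, Eliashberg and Nadler proved that every Weinstein manifold can be deformed into a cotangent building. We determine how many stories are needed. In dimension $2n$, $\lceil n/2\rceil+1$ stories suffice for every Weinstein manifold, and $\lfloor\log_2(n+1)\rfloor+1$ suffice for every polarized one. Both bounds are attained for every $n$, the second by the product of $n$ pairs of pants. For an individual Weinstein manifold, we show that the homotopy type and the tangent bundle determine the least number of stories up to an error of one.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Main results}
Let $(X,\lambda)$ be a connected Weinstein manifold of finite type and of dimension $2n\geq 2$. A Weinstein handlebody presentation \cite{We91,EG91} assembles $X$ from neighborhoods of isotropic discs. A \emph{cotangent building}
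$$X=(X_k\to X_{k-1}\to\cdots\to X_1)$$
assembles it from $k$ cotangent blocks, the \emph{stories}, which are glued compatibly wherever several of them meet. Each $X_j$ is the cotangent bundle of a compact $n$-manifold with corners $M_j$, some faces of which may be stripped. The main theorem of \'Alvarez-Gavela, Eliashberg and Nadler \cite[Theorem 1.1]{AGEN26} says that $X$ acquires such a structure after a Weinstein homotopy.

Define the \emph{height} $h(X)$ to be the least number of stories of a cotangent building in the Weinstein homotopy class of $X$. We do not require the $M_j$ to be connected. Each of their components adds at most one to $\dim H_n(X;\F)$, so with connected blocks there could be no bound in terms of $n$.

The proof in \cite{AGEN26} turns each handle into a block whose base is a disc. Placing all handles of the same index in one story, one gets $h(X)\leq n+1$. With discs this cannot be improved, see Remark \ref{rem:discs}. Our first result is the optimal bound for arbitrary cotangent blocks.

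\begin{theorem}\label{thm:general}
Every Weinstein manifold $X$ of dimension $2n$ satisfies
$$h(X)\leq \lceil n/2\rceil+1 .$$
For every $n\geq1$ there is an $X$ for which equality holds.
\end{theorem}

Almost all of these stories are forced by the tangent bundle. Recall that a \emph{polarization} is a field of Lagrangian planes. Let $g(X)$ be the least number of open sets, each admitting a polarization, which cover $X$. This is the genus, in the sense of Schwarz \cite{Sc66}, of the Lagrangian Grassmannian bundle of $X$.

\begin{theorem}\label{thm:polarized}
Every Weinstein manifold $X$ of dimension $2n$ satisfies
$$g(X)\leq h(X)\leq g(X)+\lfloor\log_2(n+1)\rfloor .$$
In particular, if $X$ admits a polarization then $h(X)\leq\lfloor\log_2(n+1)\rfloor+1$. For every $n\geq 1$ equality holds for $X=(\C\setminus\{0,1\})^n$.
\end{theorem}

Polarized Weinstein manifolds are the ones to which cotangent buildings were first applied, in \cite{AGEN20}. As observed there, they include all smooth complete intersections in affine space.

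Both upper bounds are deduced from an $h$-principle. In Section \ref{sec:formal} we define the \emph{formal height} $\hf(X)$, by replacing the blocks with their bases and the symplectic gluings with continuous attaching maps. It depends only on the homotopy type of $X$ and the complex vector bundle $TX$.

\begin{theorem}\label{thm:hprinciple}
Every Weinstein manifold satisfies $\hf(X)\leq h(X)\leq\hf(X)+1$.
\end{theorem}

Both values can occur for the same manifold and the same tangent bundle, see Remark \ref{rem:both}. We have no general criterion for deciding between them.

The buildings which we construct are obtained from \emph{proper} cotangent buildings by stripping their faces. So the same optimal bounds hold for the proper buildings on descendants of $X$ provided by \cite[Theorem 5.15(b)]{AGEN26}. We do not treat the case, also covered by that theorem, in which $X$ itself is a W-block with boundary.

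The number of handles of a Weinstein manifold was studied by Lazarev \cite{La20}, who showed that for $n\geq3$ it exceeds the smooth minimum by at most two. For complexity measures which, like the height, count stages of gluing, see \cite{HHL23}. The thickening of a single isotropic handle to a Lagrangian block goes back to Starkston \cite{St18}, and blocks attached along closed Legendrians appear as the rounded handles of \cite{AGEN20}. Here one block absorbs the handles of a whole range of indices. We obtain it by relative versions of the thickening constructions of Mazur and Wall \cite{Ma61,Wa66}, together with the flexibility of subcritical Weinstein structures \cite{CE12}.

The lower bound in Theorem \ref{thm:general} starts from the familiar obstruction $2c_1$ to a polarization, see \cite{AGLW25}. The one for $(\C\setminus\{0,1\})^n$ is modeled on the van Kampen obstruction for products of free groups of Bestvina, Kapovich and Kleiner \cite{BKK02}. We recast that obstruction in terms of Steenrod squares with local coefficients, in a form which can be applied once for each story.

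\subsection{Summary of sections}
Section \ref{sec:cob} lists the results we quote, and explains how successive attachments of cobordisms produce a building.

Section \ref{sec:formal} introduces formal buildings. Section \ref{sec:construct} constructs formal buildings with few stories, and Section \ref{sec:obstruct} bounds their height from below. The arguments in these three sections are topological.

Section \ref{sec:realize} realizes formal buildings by Weinstein structures and proves the main theorems.

\section{Buildings from cobordisms}\label{sec:cob}

\subsection{Conventions and background}
We follow \cite{AGEN26} for W-blocks, stripping of faces, vertical gluing and buildings. We pass freely between a Weinstein manifold, its defining domains and its germ. Two Weinstein manifolds are \emph{deformation equivalent} if they become Weinstein homotopic after a diffeomorphism, and in that case they have the same height. Tangent bundles of symplectic manifolds are regarded as complex bundles. Thus an open set admits a polarization exactly when $TX$ is the complexification of a real bundle over it.

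By a \emph{cobordism} we mean a compact smooth $n$-manifold $M$ with a partition $\p M=\p_-M\sqcup\p_+M$ of its boundary components. Each of $M$, $\p_-M$, $\p_+M$ may be empty or disconnected.

We use two results about buildings.

\begin{itemize}
\item[(B1)] A building $\sX_k\to\dots\to\sX_1$ can be assembled from the bottom. At the $j$-th step the block $\sX_j$ is glued vertically to the building $\sX_{j-1}\to\dots\to\sX_1$, along a union of its facets with the corners between them smoothed \cite[Proposition 5.6]{AGEN26}.

\item[(B2)] Let $\sX$ be a proper cotangent building, and let $M$ be a cobordism with $\p_-M$ embedded as a Legendrian in the interior of $\p_\infty\sX$. After a Legendrian isotopy, gluing $\sT^*M$ vertically along the ribbon of $\p_-M$ yields a proper cotangent building with one more story. The base of the new story is $M$, with corners introduced along $\p_-M$ \cite[Proposition 5.11, Lemmas 5.8 and 5.9]{AGEN26}.
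\end{itemize}

We also use three standard facts. A Weinstein domain is \emph{subcritical} if, after a Weinstein homotopy, it has a Morse potential with all indices less than $n$.

\begin{itemize}
\item[(W1)] After a Weinstein homotopy, any Weinstein domain is obtained from a subcritical one by attaching $n$-handles along disjoint Legendrian spheres. Cancelling pairs of handles of indices $n-1$ and $n$ can be created at will \cite[Chapter 12]{CE12}.

\item[(W2)] Two subcritical Weinstein structures on a domain of dimension $2n\geq6$ are Weinstein homotopic if their symplectic forms are homotopic through nondegenerate $2$-forms \cite[Chapter 14]{CE12}.

\item[(W3)] Let $A$ be a closed $(n-1)$-manifold, and let $\xi$ be a cooriented contact structure on a $(2n-1)$-manifold. Every fiberwise complex isomorphism $TA\otimes\C\to\xi$ is homotopic to the complexified differential of a Legendrian immersion (Gromov, see \cite[Chapter 16]{EM02}). A generic Legendrian immersion is an embedding.
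\end{itemize}

\subsection{Attaching a cobordism}\label{sec:attach}
Let $W$ be a Weinstein domain, possibly empty, and let $\p_-M\to\p W$ be a Legendrian embedding. We write $W\cup T^*M$ for the domain obtained by gluing $\sT^*M$ vertically along the ribbon and stripping the face over $\p_+M$. This is the usual Weinstein neighborhood of a Lagrangian cobordism, see \cite[Section 2]{EGL20}. We recall its properties.

\begin{enumerate}
\item A Legendrian isotopy of $\p_-M$ changes $W\cup T^*M$ by a deformation equivalence. So does a deformation of $W$, with $\p_-M$ carried along by Gray's theorem.

\item The domain $W\cup T^*M$ collapses onto $W\cup M$. Its tangent bundle is glued from $TW$ and $TM\otimes\C$. The gluing is the complexification of the map which is the differential of the Legendrian embedding on $T\p_-M$, and which sends the inward normal of $\p_-M$ to the Liouville field.

\item Let $v$ be the gradient of a Morse function on the cobordism $M$. Adding a small multiple of $d(p(v))$ to the Liouville form replaces the zeros along $M$ by one nondegenerate zero for each critical point, of the same index \cite[Lemma 12.8]{CE12}. Hence $W\cup T^*M$ is obtained from $W$ by attaching one Weinstein handle for each handle of $(M,\p_-M)$.
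\end{enumerate}

Call $M$ \emph{subcritical} if each of its components meets $\p_+M$. Then $(M,\p_-M)$ has a handle decomposition without $n$-handles, so $W\cup T^*M$ is subcritical if $W$ is. At the other extreme, attaching any number of disjoint $n$-handles is the case in which $M$ is a union of discs and $\p_+M=\varnothing$.

\begin{prop}\label{prop:stack}
Let $W_0=\varnothing$ and $W_j=W_{j-1}\cup T^*M_j$ for $j=1,\dots,k$. Then there is a $k$-story proper cotangent building which, once its faces are stripped, is deformation equivalent to $W_k$. In particular $h(W_k)\leq k$.
\end{prop}

\begin{proof}
Suppose we have such a building $\sX$ for $W_{j-1}$, and that its faces are those lying over $\Lambda_+=\bigsqcup_{i<j}\p_+M_i$. By (1) we may regard $\Lambda=\p_-M_j$ as a Legendrian in the ideal boundary of the stripped block $\sX^\bigcirc$. We first move it into the interior of $\p_\infty\sX$.

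Near its faces, $\sX$ is the region $t\geq0$ in $\sT^*\Lambda_+\times\sT^*\R$, with the form $p\,dq+s\,dt$. Stripping adds the region $t<0$, with the form $p\,dq+s\,dt-\eta'(t)\,ds$, where $\eta'<0$. The Liouville trajectories in this region are parametrized by a slice $\{t=t_0\}$, which is contactomorphic to $J^1\Lambda_+$. Therefore
$$\p_\infty\sX^\bigcirc\setminus\p_\infty\sX\cong J^1\Lambda_+ .$$
The vector field $\p/\p t$ induces a contact vector field which points into $\p_\infty\sX$ along its boundary. Extend it by extending its contact Hamiltonian. Its flow takes an open neighborhood $U$ of $\p_\infty\sX$ into the interior of $\p_\infty\sX$. The complement of $U$ is a compact subset of $J^1\Lambda_+$. Generically $\Lambda$ misses the zero section, since $2(n-1)<2n-1$. Hence the fiberwise dilation of $J^1\Lambda_+$, cut off outside a large compact set, moves $\Lambda$ into $U$, and then the first flow moves it into the interior of $\p_\infty\sX$.

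Now (B2) gives a $j$-story proper building. The gluing takes place away from the faces over $\Lambda_+\sqcup\p_+M_j$. So these are the faces of the new building, and stripping them commutes with the gluing. By (1) the stripped building is deformation equivalent to $W_j$.
\end{proof}

\section{Formal buildings}\label{sec:formal}

\subsection{Definition of a formal building}

\begin{definition}
A \emph{formal building of height $k$} over $X$ is a filtered finite CW complex $\varnothing=Y_0\subset Y_1\subset\dots\subset Y_k=Y$, together with a map $\varphi:Y\to X$, such that for each $j$:
\begin{enumerate}
\item $Y_j$ is obtained by attaching a triangulated cobordism $M_j$ to $Y_{j-1}$ along a cellular map $\p_-M_j\to Y_{j-1}$;
\item the pullback of $TX$ to $M_j$ is isomorphic to $TM_j\otimes\C$.
\end{enumerate}
The \emph{formal height} $\hf(X)$ is the least height of a formal building for which $\varphi$ is $(n-1)$-connected.
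\end{definition}

No compatibility is required between the isomorphisms in (2) for different $j$.

We use without further comment the gluing lemma for homotopy equivalences. The homotopy type of an adjunction space $Y'\cup_RQ$ does not change if we deform the attaching map, or replace $Y'$ or the pair $(Q,R)$ by a homotopy equivalent one. The resulting equivalences respect the maps from $Y'$ and $Q$ up to homotopy, and so they preserve conditions such as (2).

\subsection{Plates}
It will be convenient to work with spines of the stories.

\begin{definition}
A \emph{plate} is a finite CW pair $(Q,R)$ with a real vector bundle $\tau$ on $Q$ satisfying the following condition. There are a compact $n$-manifold $H'$, a compact codimension zero submanifold $H\subset\Int H'$, and a homotopy equivalence of pairs $(Q,R)\to(H',H)$ which pulls $TH'$ back to $\tau$. Given a map $Q\to X$, we call the plate \emph{Lagrangian} if $TX$ pulls back to $\tau\otimes\C$.
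\end{definition}

A disjoint union of plates is a plate.

\begin{lemma}\label{lm:plates}
Let $Y\to X$ be a map, where $Y$ is obtained from $\varnothing$ by attaching $k$ Lagrangian plates $(Q_j,R_j)$ in succession, each along $R_j$. Then $Y$ is homotopy equivalent over $X$ to a formal building of height $k$.
\end{lemma}

\begin{proof}
Let $M=H'\setminus\Int H$, with $\p_-M=\p H$ and $\p_+M=\p H'$. Then
$$Y'\cup_RQ\simeq Y'\cup_HH'=Y'\cup_{\p_-M}M,$$
and $TM=TH'|_M$. Apply this to each plate in turn.
\end{proof}

Our plates will come from the classical construction of an immersed regular neighborhood. Smooth manifolds are given the PL structure of a smooth triangulation.

\begin{lemma}\label{lm:immersed}
Let $(Q,R)$ be a compact polyhedral pair, and let $f:Q\to N$ be a locally injective PL map to a smooth $n$-manifold without boundary. Then $(Q,R)$ is a plate with $\tau=f^*TN$.
\end{lemma}

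\begin{proof}
Choose metrics on $Q$ and $N$. By compactness there is $\delta>0$ such that $f(x)\neq f(y)$ whenever $0<d(x,y)\leq2\delta$. There is then $\eps>0$ such that $d(f(x),f(y))\geq2\eps$ whenever $\delta\leq d(x,y)\leq2\delta$. In
$$\Omega=\{(x,p)\in Q\times N:\ d(f(x),p)<\eps\}$$
identify $(x,p)$ with $(y,p)$ if $d(x,y)<\delta$. For two points $(x,p),(y,p)\in\Omega$ the distance $d(x,y)$ never lies in $[\delta,2\delta]$, so this is an equivalence relation, and the quotient $N'$ is Hausdorff. The slices $\{x\}\times B_\eps(f(x))$ form an open cover of $N'$, on which the projection $N'\to N$ is a homeomorphism onto an open set. Thus $N'$ inherits smooth and PL structures from $N$, and $x\mapsto[x,f(x)]$ is a PL embedding $Q\to N'$ which lifts $f$.

Take for $H'$ a smooth regular neighborhood of $Q$ in $N'$, and for $H\subset\Int H'$ one of $R$ \cite{Hi62}.
\end{proof}

\subsection{The formal building underlying a cotangent building}

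\begin{prop}\label{prop:underlying}
If $X$, or a descendant of $X$, is deformation equivalent to a $k$-story cotangent building, then there is a formal building of height $k$ over $X$ for which $\varphi$ is a homotopy equivalence.
\end{prop}

\begin{proof}
Deformation equivalence, stripping faces and smoothing corners change neither the homotopy type nor the tangent bundle. The $j$-th block retracts onto its base $M_j$, compatibly with the faces, and its tangent bundle is $TM_j\otimes\C$ along $M_j$. So by (B1) the building has the homotopy type of a complex obtained by attaching the $M_j$ in succession, each along a union $A_j$ of facets. Apply Lemma \ref{lm:immersed} to the inclusion of $M_j$ in the interior of its collar extension. It shows that $(M_j,A_j)$ is a Lagrangian plate, and Lemma \ref{lm:plates} concludes the proof.
\end{proof}

\section{Constructing formal buildings}\label{sec:construct}

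The manifold $X$ has the homotopy type of a finite simplicial complex. The inclusion of its $(n-1)$-skeleton is $(n-1)$-connected. To bound $\hf(X)$ it therefore suffices to cut this skeleton into few Lagrangian plates.

\subsection{Removing a subcomplex}

\begin{lemma}\label{lm:excise}
Let $(K,L)$ be a finite simplicial pair, and suppose that the simplices not in $L$ have dimensions in $[p,q]$. Then there is a compact polyhedral pair $(Q,R)$ with $Q\subset K\setminus L$ such that:
\begin{enumerate}
\item $K\simeq L\cup_RQ$, compatibly with the maps from $L$ and $Q$;
\item $\dim Q\leq q$, and $Q$ is obtained from $R$ by attaching cells of dimension at least $p$;
\item $Q$ is homotopy equivalent to a complex of dimension at most $q-p$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\rho:K\to[0,1]$ be affine on the simplices of the barycentric subdivision, equal to $0$ at the barycenters of simplices of $L$, and equal to $1$ at all other barycenters. Put $Q=\rho^{-1}[\frac12,1]$ and $R=\rho^{-1}(\frac12)$.

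The set $\rho^{-1}[0,\frac12]$ deformation retracts onto $\rho^{-1}(0)=L$, which gives (1). Likewise $Q$ deformation retracts onto $\rho^{-1}(1)$. The simplices of this complex are the chains of simplices not in $L$, which gives (3). Finally, let $\sigma$ be a simplex not in $L$. The function $\rho$ is affine along the rays from its barycenter, so $\sigma\cap Q$ is a ball of the same dimension as $\sigma$, with boundary in $R\cup\p\sigma$. These balls are the cells in (2).
\end{proof}

\subsection{Two dimensions per story}

\begin{prop}\label{prop:half}
We have $\hf(X)\leq\lceil n/2\rceil$.
\end{prop}

\begin{proof}
Let $K$ be a finite simplicial complex of dimension at most $q\leq n-1$, with a map to $X$. Lemma \ref{lm:excise} gives $K\simeq K^{(q-2)}\cup_RQ$, where $Q$ has the homotopy type of a graph. The complex bundle $TX$ is therefore trivial over $Q$.

Map the vertices of $K$ to points of $\R^n$ in general position, and extend affinely over the simplices. Two simplices with a common face of dimension at least $q-1$ have together at most $q+2\leq n+1$ vertices, so the map is injective on their union. Hence it is locally injective on $K\setminus K^{(q-2)}$. By Lemma \ref{lm:immersed}, $(Q,R)$ is a plate with trivial $\tau$, and so it is Lagrangian.

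Starting from the $(n-1)$-skeleton and repeating this for $q=n-1,n-3,\dots$, we reach $\varnothing$ after $\lceil n/2\rceil$ steps. Now apply Lemma \ref{lm:plates}.
\end{proof}

\subsection{Doubling the codimension}
With a polarization, one story can absorb many more dimensions. For the rest of the paper put
$$\ell=\lfloor\log_2(n+1)\rfloor,\qquad d_s=n+1-2^s .$$
Then $d_0=n$, $d_1=n-1$, $d_{s+1}=2d_s-n-1$ and $d_\ell\geq0>d_{\ell+1}$.

\begin{definition}
A plate $(Q,R)$ has \emph{level} $s$ if $\dim Q\leq d_s$ and all cells of $Q\setminus R$ have dimension greater than $d_{s+1}$.
\end{definition}

We need the following standard fact about thickenings, compare \cite{Wa66}.

\begin{lemma}\label{lm:thicken}
Let $\tau$ be a real vector bundle of rank $n$ on a finite complex $D$ of dimension at most $n/2$. Then there are a compact $n$-manifold $N$ and a homotopy equivalence $N\to D$ which pulls $\tau$ back to $TN$.
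\end{lemma}

\begin{proof}
We attach one handle for each cell, in order of increasing dimension, starting with a disc for each vertex. Let $N$ be the part already built, and let the next cell have dimension $j$, where $1\leq j\leq n/2$. The pair $(N,\p N)$ is $(n-j-1)$-connected, so the attaching map can be taken to be a map $S^{j-1}\to\p N$. The bundle $\tau$ is glued from $TN$ and the trivial bundle $T(D^j\times D^{n-j})$ by an isomorphism over $S^{j-1}$. Since $j-1<n-1$, we may deform this isomorphism so that it takes the inward normal of $\p D^j\times D^{n-j}$ to the outward normal of $\p N$. It then comes from a fiberwise isomorphism $T(S^{j-1}\times D^{n-j})\to T\p N$. By Smale--Hirsch theory \cite{EM02} the latter is homotopic to the differential of an immersion. Since $2(j-1)<n-1$, general position makes the immersion an embedding near the core sphere. Attach the handle along this embedding.
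\end{proof}

\begin{lemma}\label{lm:step}
Let $1\leq s\leq\ell$. Let $K$ be obtained from a finite simplicial complex $C$ by attaching finitely many cells of dimension at most $d_s$, and let $\tau$ be a real vector bundle of rank $n$ on $K$. Then $K\simeq L\cup_RQ$ relative to $C$, where $L$ is obtained from $C$ by attaching finitely many cells of dimension at most $d_{s+1}$, and $(Q,R)$ is a plate of level $s$ with bundle $\tau|_Q$.
\end{lemma}

\begin{proof}
Up to homotopy equivalence relative to $C$, we may assume that $(K,C)$ is a simplicial pair with the same bound on dimensions. Put $L_0=C\cup K^{(d_{s+1})}$. Lemma \ref{lm:excise} gives $K\simeq L_0\cup_{R_0}Q_0$, where $\dim Q_0\leq d_s$ and $Q_0$ is homotopy equivalent to a complex of dimension at most
$$\min(d_s,\ d_s-d_{s+1}-1)=\min(d_s,\ n-d_s)\leq n/2 .$$
By Lemma \ref{lm:thicken} there is a map $f$ from $Q_0$ to the interior of an $n$-manifold $N$ with $f^*TN\cong\tau|_{Q_0}$.

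By general position \cite[Theorem 5.4]{RS72} we may assume that $f$ is PL and nondegenerate, and that its set of double points has dimension at most $2d_s-n=d_{s+1}+1$. Triangulate $(Q_0,R_0)$ and $N$ so that $f$ is simplicial. Suppose that $f$ is not injective on the open star of a simplex $\sigma$. Then two distinct simplices containing $\sigma$ have the same image. They have equal dimensions, so both contain $\sigma$ strictly, and their interiors consist of double points. Hence $\dim\sigma\leq d_{s+1}$. This shows that $f$ is locally injective outside the subcomplex
$$L_1=R_0\cup Q_0^{(d_{s+1})}.$$

Now apply Lemma \ref{lm:excise} to $(Q_0,L_1)$. It gives $Q_0\simeq L_1\cup_RQ$ with $Q\subset Q_0\setminus L_1$. By Lemma \ref{lm:immersed}, $(Q,R)$ is a plate with bundle $\tau|_Q$, and by part (2) of Lemma \ref{lm:excise} it has level $s$. It remains to put $L=L_0\cup_{R_0}L_1$.
\end{proof}

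\subsection{Combining several polarizations}
We combine two filtrations by adding their indices, as in the usual proof of the product inequality for the Lusternik--Schnirelmann category.

\begin{prop}\label{prop:log}
We have $\hf(X)\leq g(X)+\ell-1$.
\end{prop}

\begin{proof}
Put $g=g(X)$, and let $K\to X$ be an $(n-1)$-connected map from a finite simplicial complex of dimension at most $n-1$. After subdivision, $K$ is a union of subcomplexes $K_1,\dots,K_g$, over each of which $TX$ is the complexification of a real bundle $\tau_i$. Put $C_i=K_1\cup\dots\cup K_i$ and $C_0=\varnothing$.

Apply Lemma \ref{lm:step} to the pair $(K_i,K_i\cap C_{i-1})$ and the bundle $\tau_i$, successively for $s=1,\dots,\ell$. Since $d_{\ell+1}<0$, no cells remain at the end. So up to homotopy equivalence $C_i$ is obtained from $C_{i-1}$ by attaching Lagrangian plates $Q_{i,\ell},\dots,Q_{i,1}$, in this order, where $Q_{i,s}$ has level $s$. Hence $K$ is homotopy equivalent to a complex built from all $g\ell$ of these plates, and we may take all the attaching maps to be cellular.

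The attaching map of $Q_{i,s}$ lands in the $d_s$-skeleton. A plate of level $s'<s$ contributes only cells of dimension greater than $d_{s'+1}\geq d_s$. So the attaching map of $Q_{i,s}$ meets only cells contributed by plates $Q_{i',s'}$ with
$$i'\leq i,\qquad s'\geq s,\qquad (i',s')\neq(i,s),$$
and for these $i'-s'<i-s$. We may therefore attach the plates in order of increasing $i-s$, and attach those with the same value of $i-s$ simultaneously, as a single plate. There are $g+\ell-1$ values. Now apply Lemma \ref{lm:plates}.
\end{proof}

\section{Obstructions}\label{sec:obstruct}

In this section $(Y,\varphi)$ denotes a formal building of height $k$ over $X$ for which $\varphi$ is a homotopy equivalence. We identify bundles and (co)homology classes on $X$ and $Y$. We write $\Gamma$ for the wedge of two circles, and $G=\pi_1\Gamma$ for the free group on the generators $a,b$.

\subsection{Polarizations and the first Chern class}

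\begin{prop}\label{prop:genus}
We have $k\geq g(X)$.
\end{prop}

\begin{proof}
We show by induction that $Y_j$ is covered by $j$ open sets over which $TX$ is a complexification. The union of $Y_{j-1}$ and an open collar of $\p_-M_j$ is open in $Y_j$. It retracts onto $Y_{j-1}$, and the preimage of any open set $U\subset Y_{j-1}$ deformation retracts onto $U$. So we can take the preimages of the $j-1$ sets covering $Y_{j-1}$, together with $M_j\setminus\p_-M_j$. Finally, pull the cover of $Y$ back to $X$ by a homotopy inverse of $\varphi$.
\end{proof}

\begin{lemma}\label{lm:cup}
If the class $\alpha_i\in H^*(Y;\C)$ pulls back to zero on $M_i$ for $i=1,\dots,j$, then $\alpha_1\cdots\alpha_j$ vanishes on $Y_j$. In particular $c_1(X)^j$ vanishes in $H^{2j}(Y_j;\C)$.
\end{lemma}

\begin{proof}
By induction $\alpha_1\cdots\alpha_{j-1}$ lifts to $H^*(Y_j,Y_{j-1})=H^*(M_j,\p_-M_j)$, on which multiplication by $\alpha_j$ is zero. The last assertion follows because $2c_1(TM_i\otimes\C)=0$.
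\end{proof}

\begin{remark}\label{rem:discs}
If all the $M_j$ are disjoint unions of discs, attached along any parts of their boundaries, the same proof shows that every product of $k$ classes of positive degree vanishes. So a building of this kind on the cotangent bundle of the $n$-torus has at least $n+1$ stories.
\end{remark}

Let $S$ be the Weinstein $4$-manifold obtained from the ball by attaching a handle along a Legendrian unknot with rotation number $1$. Then $S\simeq S^2$, and $c_1(S)$ generates $H^2(S;\Z)$ \cite[Proposition 2.3]{Go98}. Write $S^{\times m}$ for the product of $m$ copies of $S$.

\begin{prop}\label{prop:chern}
Let $X=S^{\times m}$ if $n=2m$, and $X=S^{\times m}\times(\C\setminus\{0,1\})$ if $n=2m+1$. Then $k\geq\lceil n/2\rceil+1$.
\end{prop}

\begin{proof}
The class $c_1^m$ takes the value $\pm m!$ on the product $[S^2]^{\times m}$ of the spheres. For $n=2m$, Lemma \ref{lm:cup} gives $k\geq m+1$.

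Let $n=2m+1$, and suppose that $k\leq m+1$. By Lemma \ref{lm:cup}, $c_1^m$ lifts to a class $\gamma\in H^{2m}(Y,Y_{k-1};\C)$. Embed $G$ in $SU(2)$, and let $E$ be the resulting local system on $\Gamma$ with fiber $\C^2$. As $G$ is torsion free, no nontrivial element of $G$ has an eigenvalue $\pm1$. Since $\chi(\Gamma)<0$, there is a nonzero class $z\in H_1(\Gamma;E)$. Put $w=[S^2]^{\times m}\times z\in H_n(Y;E)$. The projection $Y\to\Gamma$ takes $c_1^m\cap w$ to $\pm m!\,z\neq0$.

On the other hand, let $\bar w$ be the image of $w$ in
$$H_n(Y,Y_{k-1};E)=H_n(M_k,\p_-M_k;E)\cong H^0(M_k,\p_+M_k;E\otimes o),$$
where $o$ is the orientation system. Then $c_1^m\cap w$ is the image of $\gamma\cap\bar w\in H_1(M_k;E)$. If the fundamental group of a component of $M_k$ has nontrivial image in $G$, then $E\otimes o$ has no nonzero flat section over it, so $\bar w$ vanishes there. On every other component the map to $\Gamma$ is null-homotopic, and so induces zero on $H_1$. Hence $c_1^m\cap w$ maps to zero in $H_1(\Gamma;E)$, a contradiction.
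\end{proof}

\subsection{Steenrod squares with local coefficients}
From now on, local systems have $\F$-vector spaces as fibers, possibly of infinite dimension. Let $L$ be a local system on a CW pair $(K,K')$. Denote by $L^{\otimes2}$ the local system on $\RP\times K$ with fiber $L\otimes L$, on which $\pi_1\RP$ acts by exchanging the factors. Steenrod's construction gives an operation
$$P:H^c(K,K';L)\to H^{2c}(\RP\times(K,K');L^{\otimes2}).$$
Namely, the tensor square of a cellular cocycle is invariant under the flip of $K\times K$. It therefore defines a class on $S^\infty\times_{\Z/2}(K\times K)$, which is then pulled back by the diagonal. As for constant coefficients \cite[Chapter VII]{SE62}, see also \cite{Gi63}, the operation $P$ is natural in $(K,K')$ and in $L$, and $P(x\cup y)=P(x)\cup P(y)$.

Let $t$ generate $H^1(\RP;\F)$. For the generator $e$ of $H^c(D^c,\p D^c;\F)$ we have $P(e)=t^ce$, which is the identity $Sq^0=\mathrm{id}$. By naturality in $L$, for any coefficient $v$ we get
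\begin{equation}\label{eq:cell}
P(ve)=t^c\,(v\otimes v)\,e .
\end{equation}

By a \emph{Boolean ring} we mean a commutative $\F$-algebra, not necessarily unital, in which $v^2=v$ for all $v$. Tensor products of Boolean rings are Boolean.

\begin{lemma}\label{lm:sq0}
Let $L$ be a local system of Boolean rings, with product $\mu$, and let $x\in H^c(K,K';L)$. Then the coefficient of $t^c$ in $\mu_*P(x)\in H^*(K,K';L)[t]$ is $x$.
\end{lemma}

\begin{proof}
Restriction to $(K^{(c)}\cup K',K')$ is injective on $H^c$, and the restricted class comes from $(K^{(c)}\cup K',K^{(c-1)}\cup K')$. By naturality it is thus enough to treat a single $c$-cell. There the claim follows from \eqref{eq:cell} and $v^2=v$.
\end{proof}

\subsection{A local system on the wedge of two circles}
Let $v_1,v_2,v_3$ be the nonzero vectors of $\F^2$, so that $v_1+v_2=v_3$. For a reduced word $w\in G$, put $v(w)=v_1$ if $w$ begins with $a$, $v(w)=v_2$ if $w$ begins with $a^{-1}$, and $v(w)=v_3$ otherwise. Define
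$$B=\{x:G\to\F^2\ :\ x(w)\in\{0,v(w)\}\text{ for all but finitely many }w\}.$$
This is a Boolean ring under pointwise and coordinatewise multiplication. For fixed $w'\in G$ we have $v(ww')=v(w)$ for all but finitely many $w$. So $G$ acts on $B$ by ring automorphisms, via $(w'x)(w)=x(ww')$. We regard $B$ as a local system on $\Gamma$. The formula
$$\kappa(x,y)=\sum_{w\in G}\det(x(w),y(w))$$
has only finitely many nonzero terms, and defines an invariant alternating form on $B$. Let $B^*$ be the dual local system, and let $\Bil$ be the local system of bilinear forms on $B$, with $\pi_1\RP$ acting by transposition.

\begin{lemma}\label{lm:tripod}
There are classes $u\in H^1(\Gamma;B^*)$ and $z\in H_1(\Gamma;B)$ such that:
\begin{enumerate}
\item $\langle u,z\rangle=1$;
\item the image of $P(u)$ in $H^2(\RP\times\Gamma;\Bil)$ is $t^2\kappa$.
\end{enumerate}
\end{lemma}

\begin{proof}
Every alternating form can be written as $\beta+\beta^T$, as one sees by choosing an ordered basis. Choose $\beta$ with $\beta+\beta^T=\kappa$. For $w\in\{a,b\}$ put
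$$\sigma_w(x,y)=\beta(wx,wy)+\beta(x,y),\qquad u_w(x)=\sigma_w(x,x).$$
Since $\kappa$ is invariant, $\sigma_w$ is symmetric, and hence $u_w$ is linear. Let $u$ be the class of the cellular cochain $(u_a,u_b)$.

(1) We take the cycle carried by the tripod formed by the rays $a^i$, $a^{-i}$ and $b^i$, $i\geq0$. That is, define $x,y\in B$ by
$$x(a^i)=v_1\ \ (i\geq1),\qquad x(a^i)=v_2\ \ (i\leq0),\qquad y(b^i)=v_3\ \ (i\geq1),$$
all other values being zero. Both $x+ax$ and $y+by$ are equal to $v_3$ at the identity and vanish elsewhere. So the cellular chain $(x,y)$ is a cycle. Let $z$ be its class.

The function $q(x)=\beta(x,x)$ satisfies $q(x+x')=q(x)+q(x')+\kappa(x,x')$. Using $x+ax=y+by$, we find
$$\langle u,z\rangle=q(x)+q(ax)+q(y)+q(by)=\kappa(x,ax)+\kappa(y,by)=\det(v_2,v_1)+0=1 .$$

(2) The cellular cochains of $\RP\times\Gamma$ with coefficients in $\Bil$ form a double complex $C^{i,j}$, with $C^{i,0}=\Bil$ and $C^{i,1}=\Bil\oplus\Bil$. The differential which raises $i$ adds to a form its transpose.

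The class $t^2\kappa$ is represented by $\kappa\in C^{2,0}$. The total differential of $\beta\in C^{1,0}$ is $\kappa+(\sigma_a,\sigma_b)$. So $t^2\kappa$ is also represented by $(\sigma_a,\sigma_b)\in C^{1,1}$.

The class $u$ comes from $H^1(\Gamma,\mathrm{pt};B^*)$. Applying \eqref{eq:cell} to the two edges, we see that the image of $P(u)$ is represented by $(u_a\otimes u_a,u_b\otimes u_b)\in C^{1,1}$.

Each form $\sigma_w+u_w\otimes u_w$ is alternating, because $u_w(x)+u_w(x)^2=0$. Write it as $\gamma_w+\gamma_w^T$. Then the two representatives differ by the total differential of $(\gamma_a,\gamma_b)\in C^{0,1}$.
\end{proof}

\subsection{Products of pairs of pants}
Consider a CW pair $(K,K')$ with a map $K\to\Gamma^n$. Let $B_i$ and $u_i$ be the pullbacks of $B$ and $u$ from the $i$-th factor. Put $B^{(d)}=B_1\otimes\dots\otimes B_d$, with $B^{(0)}=\F$. For $1\leq d\leq n$, the cup product with $u_d$, followed by the evaluation $B_d^*\otimes B_d\to\F$, defines a map
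$$\theta:H^c(K,K';B^{(d)})\to H^{c+1}(K,K';B^{(d-1)}).$$
The cap product defines a map $\theta$ on homology in the same way.

\begin{lemma}\label{lm:vanish}
If $x\in H^c(K,K';B^{(d)})$ and $c<d$, then $\theta^{c+1}x=0$.
\end{lemma}

\begin{proof}
By multiplicativity and naturality, $P(\theta x)$ is obtained from $P(u_d)\cup P(x)$ by evaluating $B_d^*\otimes B_d^*$ on $B_d\otimes B_d$. This evaluation factors through $\Bil$. So Lemma \ref{lm:tripod}(2) gives
$$P(\theta x)=t^2\,\kappa_*P(x),$$
where $\kappa_*$ applies $\kappa$ to the factor $B_d\otimes B_d$ of the coefficients.

Put $y=\theta^{c+1}x$. Iterating the formula, we see that $P(y)$, and hence $\mu_*P(y)$, is divisible by $t^{2c+2}$. But $y$ has degree $2c+1$, so by Lemma \ref{lm:sq0} it is the coefficient of $t^{2c+1}$ in $\mu_*P(y)$. Thus $y=0$.
\end{proof}

\begin{prop}\label{prop:pants}
If the $2n$-dimensional Weinstein manifold $X$ is homotopy equivalent to $\Gamma^n$, then $k\geq\ell+1$.
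\end{prop}

\begin{proof}
Let $z_n=z\times\dots\times z\in H_n(Y;B^{(n)})$, and put $z_d=\theta^{n-d}z_n\in H_d(Y;B^{(d)})$. By Lemma \ref{lm:tripod}(1), $z_0$ is the class of a point. Hence $z_d\neq0$ for all $0\leq d\leq n$.

We claim that $z_{d_s}$ comes from $Y_{k-s}$, for $s=0,\dots,\ell$. This is clear for $s=0$. Suppose that $s<\ell$ and that $z_{d_s}$ is the image of a class $\zeta\in H_{d_s}(Y_j;B^{(d_s)})$, where $j=k-s$. Since $\zeta\neq0$, we have $j\geq1$. Put $c=n-d_s$, so that $c+1=d_s-d_{s+1}\leq d_s$. Excision and Poincar\'e--Lefschetz duality give isomorphisms
$$H_{i}(Y_j,Y_{j-1};B^{(d)})\cong H_{i}(M_j,\p_-M_j;B^{(d)})\cong H^{n-i}(M_j,\p_+M_j;B^{(d)})$$
which commute with $\theta$. They take the image of $\zeta$ to a cohomology class of degree $c$. By Lemma \ref{lm:vanish}, the class $\theta^{c+1}\zeta$ vanishes in the homology of $(Y_j,Y_{j-1})$, so it comes from $Y_{j-1}$. Its image in $Y$ is $z_{d_{s+1}}$, which proves the claim.

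For $s=\ell$ we find that a nonzero class comes from $Y_{k-\ell}$. Hence $k-\ell\geq1$.
\end{proof}

\section{Realizing formal buildings}\label{sec:realize}

\subsection{Subcritical formal buildings}
Call a formal building \emph{subcritical} if all its cobordisms are subcritical. In that case $Y$ has the simple homotopy type of a complex of dimension at most $n-1$.

\begin{lemma}\label{lm:puncture}
There is a subcritical formal building of height $\hf(X)$ for which $\varphi$ is $(n-1)$-connected.
\end{lemma}

\begin{proof}
Take a formal building which realizes $\hf(X)$. Remove an open ball from each component of each $M_j$, and add the new boundary spheres to $\p_+M_j$. Since $\dim\p_-M_j=n-1$, the attaching maps can be deformed, one after another, so as to miss the balls. We obtain a subcritical formal building from which $Y$ is recovered by attaching $n$-cells. Its map to $X$ is therefore still $(n-1)$-connected.
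\end{proof}

\begin{lemma}\label{lm:realize}
Let $n\geq3$, and let $(Y,\varphi)$ be a subcritical formal building of height $k$. Then there are subcritical Weinstein domains $V_j=V_{j-1}\cup T^*M_j$, with $V_0=\varnothing$, and simple homotopy equivalences $\psi_j:V_j\to Y_j$ such that $TV_j\cong\psi_j^*\varphi^*TX$.
\end{lemma}

\begin{proof}
Suppose that $V_{j-1}$ and $\psi_{j-1}$ have been constructed, and put $A=\p_-M_j$. The pair $(V_{j-1},\p V_{j-1})$ is $n$-connected. So there is a map $f:A\to\p V_{j-1}$ such that $\psi_{j-1}\circ f$ is homotopic to the attaching map of $M_j$. By the sum formula for Whitehead torsion, $\psi_{j-1}$ extends to a simple homotopy equivalence $V_{j-1}\cup_fM_j\to Y_j$.

The pullback of $TX$ to $V_{j-1}\cup_fM_j$ is glued from $TM_j\otimes\C$ and $TV_{j-1}$ by an isomorphism
$$\alpha:(TA\otimes\C)\oplus\C\to f^*\xi\oplus\C .$$
Here $\xi$ is the contact structure on $\p V_{j-1}$, and the trivial summands are spanned by the inward normal of $A$ and by the Liouville field. Since $\dim A<2n-1$, any two nowhere zero sections of a complex rank $n$ bundle over $A$ are homotopic. Hence $\alpha$ is homotopic to $\alpha_0\oplus\mathrm{id}$ for some isomorphism $\alpha_0:TA\otimes\C\to f^*\xi$. By (W3), after a further homotopy, $f$ is a Legendrian embedding and $\alpha_0$ is its complexified differential.

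Attach $T^*M_j$ along $f$. The required properties of $V_j$ follow from (2) and (3) of Section \ref{sec:attach}.
\end{proof}

\subsection{Recognizing the subcritical part}
The next lemma is a version of Whitehead's stabilization theorem \cite{Wh50}. We write $K_r$ for the wedge of a connected complex $K$ with $r$ spheres of dimension $n-1$. A map $K\to X$ is extended to $K_r$ by the constant map on the spheres.

\begin{lemma}\label{lm:stabilize}
Let $n\geq3$, and let $K$ be the $(n-1)$-skeleton of a finite complex of dimension at most $n$ homotopy equivalent to $X$. Let $\varphi:K'\to X$ be an $(n-1)$-connected map from a finite complex of dimension at most $n-1$. Then for some $r,r'$ there is a simple homotopy equivalence $K_r\to K'_{r'}$ which commutes up to homotopy with the maps to $X$.
\end{lemma}

\begin{proof}
Deform $\varphi$ into $K$. Wedge one sphere onto $K'$ for each $n$-cell, and map it to $K$ by the attaching map of that cell, which is null-homotopic in $X$. This gives a map $\psi:K'_{r'}\to K$ over $X$. It is an isomorphism on $\pi_i$ for $i\leq n-2$, and in particular on $\pi=\pi_1$. It is onto on $\pi_{n-1}$, because the attaching maps generate the kernel of $\pi_{n-1}K\to\pi_{n-1}X$ as a $\Z\pi$-module. So $\psi$ is $(n-1)$-connected. Since $\dim K\leq n-1$, it has a right homotopy inverse $\sigma$.

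The algebraic mapping cone of $\psi$ is a finite complex of finitely generated free $\Z\pi$-modules in degrees at most $n$, and it is exact below degree $n$. Hence its top homology $\Pi$ is finitely generated and stably free. By the relative Hurewicz theorem and the existence of $\sigma$, the module $\Pi$ is the kernel of $\psi_*$ both on $\pi_{n-1}$ and on $H_{n-1}$ of the universal covers. Adding a sphere on which $\psi$ is constant adds a summand $\Z\pi$ to $\Pi$. So we may assume that $\Pi$ is free, of rank $r$.

The map $\sigma$ and a basis of $\Pi$ define a map $K_r\to K'_{r'}$ over $X$. It is an isomorphism on $\pi_1$ and on the homology of the universal covers, hence a homotopy equivalence. After increasing $r$ and $r'$ by the same amount, we can represent the negative of its torsion by a matrix in $GL_r(\Z\pi)$. Changing the basis of $\Pi$ by this matrix makes the equivalence simple.
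\end{proof}

The following lemma combines (W2) with the argument of Mazur \cite{Ma61}.

\begin{lemma}\label{lm:unique}
Let $V'$ and $V$ be connected subcritical Weinstein domains of dimension $2n\geq6$. If there is a simple homotopy equivalence $\psi:V'\to V$ with $\psi^*TV\cong TV'$, then $V'$ and $V$ are deformation equivalent.
\end{lemma}

\begin{proof}
By Smale--Hirsch theory the given bundle map is homotopic, through real fiberwise isomorphisms, to the differential of an immersion $V'\to\Int V$. The domain $V'$ is a neighborhood of a spine of dimension at most $n-1$. By general position the immersion is thus regularly homotopic to an embedding.

Both spines have codimension at least $3$. So $\p V'$, $\p V$ and $V\setminus\Int V'$ all have the same fundamental group as $V$. By excision and duality $V\setminus\Int V'$ is an $h$-cobordism, and its torsion is that of $\psi$. By the $s$-cobordism theorem the embedding is isotopic to a diffeomorphism $F:V'\to V$.

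The differential $dF$ is homotopic to a complex bundle map. Hence $F$ pulls the symplectic form of $V$ back to a form which is homotopic to that of $V'$ through nondegenerate forms. Now apply (W2).
\end{proof}

\subsection{Deforming a Weinstein manifold into a low building}

\begin{theorem}\label{thm:main}
Every Weinstein manifold $X$ is deformation equivalent to a cotangent building with at most $\hf(X)+1$ stories, obtained from a proper cotangent building by stripping its faces.
\end{theorem}

\begin{proof}
Put $k=\hf(X)\geq1$. By (W1), $X$ is obtained from a subcritical domain $V$ by attaching disjoint $n$-handles, that is, by attaching one cobordism. By Proposition \ref{prop:stack} and property (1) of Section \ref{sec:attach}, it suffices to choose $V$ deformation equivalent to a domain obtained from $\varnothing$ by attaching at most $k$ cobordisms.

Suppose first that $n\leq2$. Then $V$ has only handles of index $0$ and, if $n=2$, of index $1$. The attaching data of the $1$-handles are points in the boundaries of the $0$-handles, with symplectic frames of the contact planes. Up to contact isotopy they are determined by which $0$-handles each $1$-handle joins. Let $M$ be an $n$-manifold with the same pattern of handles, and put $\p_-M=\varnothing$. By property (3) of Section \ref{sec:attach}, $V$ is deformation equivalent to $\varnothing\cup T^*M$.

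Now let $n\geq3$. The handle decomposition gives a complex homotopy equivalent to $X$, whose $(n-1)$-skeleton $K$ is simple homotopy equivalent to $V$. Take the subcritical formal building $(Y,\varphi)$ of Lemma \ref{lm:puncture}. Since $k$ is minimal, $M_1\neq\varnothing$. By Lemma \ref{lm:stabilize}, the wedge of $Y$ with $r'$ spheres is simple homotopy equivalent over $X$ to $K_r$, for some $r$ and $r'$.

We realize both stabilizations. First replace $M_1$ by its boundary connected sum with $r'$ copies of the parallelizable manifold $S^{n-1}\times[0,1]$, and extend $\varphi$ by the retraction which collapses these. The result, which we again call $Y$, is a subcritical formal building of height $k$, simple homotopy equivalent over $X$ to $K_r$.

Next create $r$ cancelling pairs of handles of indices $n-1$ and $n$ just above $V$, and let $V^+$ be the union of $V$ and the new $(n-1)$-handles. Then $V^+$ is subcritical, and $X$ is obtained from it by attaching disjoint $n$-handles. Each new $(n-1)$-handle is attached trivially, within a ball in $X$. So $V^+$ is also simple homotopy equivalent over $X$ to $K_r$.

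Apply Lemma \ref{lm:realize} to $Y$. It gives a subcritical domain $V_k$, built from $k$ cobordisms, and a simple homotopy equivalence $V_k\to V^+$ which commutes up to homotopy with the maps to $X$. Both tangent bundles are pulled back from $TX$. By Lemma \ref{lm:unique}, $V^+$ is deformation equivalent to $V_k$, so we can use $V^+$ in place of $V$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hprinciple}]
The lower bound is Proposition \ref{prop:underlying}, and the upper bound is Theorem \ref{thm:main}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
The inequality follows from Theorem \ref{thm:main} and Proposition \ref{prop:half}. By Proposition \ref{prop:underlying} it is an equality for the manifolds of Proposition \ref{prop:chern}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:polarized}]
The lower bound follows from Propositions \ref{prop:underlying} and \ref{prop:genus}. The upper bound follows from Theorem \ref{thm:main} and Proposition \ref{prop:log}. The manifold $(\C\setminus\{0,1\})^n$ has trivial tangent bundle, so its height is at most $\ell+1$. It is homotopy equivalent to $\Gamma^n$, so by Propositions \ref{prop:underlying} and \ref{prop:pants} its height is at least $\ell+1$.
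\end{proof}

\begin{remark}\label{rem:both}
The standard $T^*S^n$ has $h=\hf=1$. For $n\geq3$ there is a flexible Weinstein structure on the same manifold with the same tangent bundle \cite[Theorem 13.1]{CE12}, and it contains no closed exact Lagrangian, see \cite[Section 3]{EGL20}. The base of a connected one-story building with $H_n\neq0$ is a closed exact Lagrangian. So the flexible structure has $h=2$. Thus no invariant of the homotopy type and the tangent bundle can remove the ambiguity in Theorem \ref{thm:hprinciple}.
\end{remark}

\end{document}
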